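\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the existence of oscillatory orbits\\
in the restricted elliptic planar three body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
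\maketitle

\begin{abstract}
A particle of zero mass is attracted by two primaries which move on Kepler
ellipses. Its orbit is oscillatory if it is unbounded and yet does not tend to
infinity. Guardia, Mart\'\i n, Sabbagh and Seara proved that such orbits exist
for every mass ratio when the ellipses are close to circles.

We give a short, self-contained proof of their theorem. A winding number
replaces the asymptotic analysis of an exponentially small splitting of
separatrices, and reversibility replaces KAM theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Two bodies of masses $m_1=1-\mu$ and $m_2=\mu$, the primaries, revolve about
their center of mass on ellipses of eccentricity $e_0$ and period $2\pi$. A
particle of zero mass moves in their plane under their attraction. This is the
restricted planar elliptic three body problem, and $e_0=0$ gives the circular
problem. We identify the plane with $\CC$ and place the primaries at
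$c_jq_0(t)$, where $c_1=-\mu$, $c_2=1-\mu$ and
\[
 q_0(t)=\frac{(1-e_0^2)\,e^{iv(t)}}{1+e_0\cos v(t)},\qquad
 \dot v=\frac{(1+e_0\cos v)^2}{(1-e_0^2)^{3/2}},\qquad v(0)=0.
\]
The Hamiltonian of the particle is
\begin{equation}\label{eq:H}
 H(q,p,t;e_0)=\frac{|p|^2}{2}-\sum_{j=1,2}\frac{m_j}{|q-c_jq_0(t)|}.
\end{equation}
Throughout, $\mu\in(0,1/2]$ is fixed and $m=\mu(1-\mu)$.

Our aim is an elementary construction of \emph{oscillatory} orbits of
\eqref{eq:H}. As in \cite{GMS,GMSS}, the particle has large angular momentum
and nearly zero energy. It then stays far from the primaries, and its motion is
close to a Kepler motion even though $\mu$ is not small.

\subsection{Final motions and earlier results}

By Chazy's classification (see \cite{AKN}), the motion of the particle as
$t\to+\infty$ is hyperbolic, parabolic, bounded or oscillatory. In the first two
cases $|q|\to\infty$, with positive and zero limit speed respectively. In the
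last case $|q|$ is unbounded but has finite lower limit. This is the only
type absent from the Kepler problem.

Sitnikov \cite{Sit} found the first oscillatory orbits, in a symmetric spatial
model, and Alekseev \cite{Ale} extended his result to a third body of small
positive mass. Moser \cite{Mos} derived them from transverse intersections of
the invariant manifolds of infinity, which had been constructed by McGehee
\cite{McG}. For the planar circular problem this program was carried out by
Llibre and Sim\'o \cite{LS} for small $\mu$ (see also Xia \cite{Xia}), and by
Guardia, Mart\'\i n and Seara \cite{GMS} for all $\mu$. Computer assisted
results are given in \cite{CGMSZ}, a variational approach to another restricted
problem in \cite{PT}, and results on Hausdorff dimension in \cite{GK}.

In the elliptic problem there is no Jacobi integral, so the angular momentum can
drift \cite{DKRS,GPS}. To obtain oscillatory orbits one has to prevent this.
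After conditional results of Robinson \cite{Rob}, existence for all $\mu$ and
small $e_0$ was proved by Guardia, Mart\'\i n, Sabbagh and Seara \cite{GMSS}.
Horseshoes and oscillatory orbits for the full three body problem were later
constructed in \cite{GMPS}.

\subsection{Main result}

We give a new proof of the main theorem of \cite{GMSS}.

\begin{theorem}\label{thm:main}
For each $\mu\in(0,1/2]$ there is $e_0^*(\mu)>0$ such that, whenever
$0\le e_0<e_0^*(\mu)$, the Hamiltonian \eqref{eq:H} has an orbit with
\[
 \limsup_{t\to+\infty}|q(t)|=+\infty,\qquad
 \liminf_{t\to+\infty}|q(t)|<+\infty .
\]
\end{theorem}

The proof uses no result from the works quoted above, not even for the circular
problem. Its tools are the contraction principle, the implicit function theorem,
Cauchy's estimates, winding numbers and elementary Fourier analysis. Like
\cite{GMSS}, it treats one direction of time and gives no value for $e_0^*$.

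\subsection{Comparison with the known proof}

We keep the plan of \cite{GMSS}, which goes back to Arnold \cite{Arn}: find an
infinite chain of heteroclinic connections at infinity with bounded angular
momentum, and follow it by means of nested open sets. The connections are
organized by a scattering map, in the sense of \cite{DLS}. The four technical
parts of that proof are replaced as follows.

\begin{enumerate}
\item \emph{Transversality.} In \cite{GMSS} this is imported from \cite{GMS},
a long paper which obtains an asymptotic formula for an exponentially small
distance. We make no estimate of the real splitting. We count complex homoclinic
orbits on a cylinder, on whose boundary the splitting has polynomial size and is
found by dominated convergence. The count is four, and each orbit contributes
positively. Two of the orbits are real and symmetric, and have odd multiplicity.
Hence one of these two is transverse.

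\item \emph{A bounded chain.} In \cite{GMSS} one needs the symplectic theory of
the scattering map and Herman's twist theorem. We obtain a periodic chain from
reversibility and the intermediate value theorem.

\item \emph{The passage near infinity.} In \cite{GMSS} this is studied in
coordinates which straighten the stable and unstable foliations. We label each
excursion by its Kepler elements at the apocenter. The two halves of the
excursion then have the same label, and the Lambda lemma takes a few lines.

\item \emph{The invariant manifolds.} No parabolic invariant manifold theorem
and no regularity at infinity are needed. One contraction gives both the real
manifolds and the complex extension used in item 1.
\end{enumerate}

Several ingredients are borrowed. Measuring a splitting near the complex
singularity of the separatrix is Lazutkin's idea \cite{Laz}, and complex
homoclinic points were studied in \cite{GLST,IL}. The two symmetric homoclinic
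orbits appear in \cite{GMS}, as does the second harmonic, which survives for
equal masses. Finding periodic points on symmetry lines is classical
\cite{DeV}, and so is obtaining a contraction from Cauchy's estimates
\cite{EH}. We have not found the count of item 1 in the literature.

Section~\ref{sec:inf} describes the manifolds of infinity and constructs the
chain, and Section~\ref{sec:shadow} deduces Theorem~\ref{thm:main}. Three
statements of Section~\ref{sec:inf} are proved afterwards, in
Section~\ref{sec:complex}, Section~\ref{sec:count} and Appendix~\ref{app}.

\section{The invariant manifolds of infinity}\label{sec:inf}

We write $\TT=\RR/2\pi\ZZ$. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$
depend at most on $\mu$. Let $q=re^{i\theta}$, and let $1/r+U(r,\theta,t;e_0)$
be the Newtonian potential. Since $\overline{q_0(t)}=q_0(-t)$, with
$z=re^{i\theta}$ and $w=re^{-i\theta}$ we have
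\[
 rU=\sum_j m_j\Big(1-\frac{c_jq_0(t)}{z}\Big)^{-1/2}
              \Big(1-\frac{c_jq_0(-t)}{w}\Big)^{-1/2}-1 .
\]
This formula extends $U$ holomorphically to complex arguments with $|z|,|w|$
large and $|\Im t|,|e_0|$ small. As $\sum m_jc_j=0$, the right side vanishes to
second order in $(1/z,1/w)$. Therefore
\begin{equation}\label{eq:Ubound}
 |U|+|rU_r|+|U_\theta|\lesssim \frac{\eps}{|r|},\qquad \eps=|z|^{-2}+|w|^{-2}.
\end{equation}
For $e_0=0$ the angles enter only through $\theta-t$, and $\sum m_jc_j^2=m$ gives
\begin{equation}\label{eq:quad}
 U=\frac{m}{4r^3}\big(1+3\cos2(\theta-t)\big)+O\big(\eps^{3/2}/|r|\big).
\end{equation}
The same error bound holds after applying $r\pa_r$ or $\pa_\theta$.

Our variables are $u=r\dot r$, the angle $\theta$, the angular momentum $G$ and
the Kepler energy $E=|p|^2/2-1/r$. They satisfy
\begin{equation}\label{eq:ode}
 \dot u=2E+\frac1r+rU_r,\quad \dot\theta=\frac{G}{r^2},\quad
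 \dot G=U_\theta,\quad \dot E=\frac{u\,rU_r+G\,U_\theta}{r^2},
\end{equation}
where
\begin{equation}\label{eq:r}
 r(1+rE)=\tfrac12(u^2+G^2).
\end{equation}
Conversely, \eqref{eq:ode} and \eqref{eq:r} imply $\dot r=u/r$ when $|rE|$ is
small. The function
\[
 K=G-E+U
\]
satisfies $\dot K=U_\theta+U_t$, so it is conserved when $e_0=0$; it is the
Jacobi integral. For every $e_0$ the system is reversible under
$\RRR:(t,u,\theta,G,E)\mapsto(-t,-u,-\theta,G,E)$.

For real orbits we also use the eccentricity vector
$\AAA=e^{i\theta}(G^2/r-1-iG\dot r)$. Write $\AAA=\eta e^{ig}$ with $\eta>0$, and
let $\nu=\theta-g$. Then
\begin{gather}
 G^2/r=1+\eta\cos\nu,\qquad G\dot r=\eta\sin\nu,\qquad \eta^2=1+2EG^2,
 \label{eq:conic}\\
 \dot\AAA=e^{i\theta}\big(2GU_\theta/r-i\dot rU_\theta-iGU_r\big).\label{eq:Adot}
\end{gather}
Pericenters and apocenters are the points with $\nu=0$ and $\nu=\pi$ modulo
$2\pi$.

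Let $L$ be a large constant. As long as $|G-L|<4$ and $1/2<\eta<2$, we have
$r\gtrsim L^2$ and $|p|\lesssim1/L$. Dividing the equations by $\dot\theta>0$
and using \eqref{eq:Ubound}, we get
\begin{equation}\label{eq:gauss}
 \Big|\frac{d\AAA}{d\theta}\Big|+\frac1L\Big|\frac{dG}{d\theta}\Big|
 \lesssim\frac1{L^2r},\qquad
 \Big|\frac{dE}{d\theta}\Big|\lesssim\frac1{L^2r^2},\qquad
 \frac{d\nu}{d\theta}=1+O(L^{-4}).
\end{equation}
Let $\Sigma$ be the set of pericenters with $|G-L|<3$, $|K-L|<2$ and
$|E|<L^{-4}$, the time being taken modulo $2\pi$. It is transverse to the flow.
On $\Sigma$ one has $r=G^2/(1+\eta)$, hence $K=G+O(L^{-4})$ and
$\pa_GK=1+O(L^{-4})$. Thus, with $\phi=\theta-t$,
\[
 (\phi,\theta,K,E)\in\TT^2\times(L-2,L+2)\times(-L^{-4},L^{-4})
\]
are coordinates on $\Sigma$. In them $\RRR$ changes the signs of $\phi$ and
$\theta$. By \eqref{eq:gauss}, an orbit starting on $\Sigma$ stays in the region
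above while $|\nu|\le2\pi$, and meanwhile $\AAA$, $G$, $E$ vary by $O(L^{-4})$,
$O(L^{-3})$, $O(L^{-6})$ respectively.

Follow the orbit of $P\in\Sigma$ forward until $\nu=\pi$, or forever if this does
not happen. Let $h^+(P)$ be the final value of $E$, and let
$x^+(P)\in\TT\times\RR$ be the final value of $(g,G)$. Both exist by
\eqref{eq:gauss}, and $h^+=E+O(L^{-6})$.

\begin{lemma}\label{lem:terminal}
The functions $h^+$ and $x^+$ are continuous on $\Sigma$. If $h^+\ge0$, then $r$
increases to infinity. If $h^+<0$, the orbit reaches an apocenter with
$r\ge1/(2|h^+|)$, and then a new pericenter.
\end{lemma}

\begin{proof}
If $\nu=\pi$ is reached, then \eqref{eq:conic} gives $\eta<1$ there, so that
$h^+<0$ and $r=(1+\eta)/(2|h^+|)$. Afterwards $r$ decreases, so $\dot\nu$ is
bounded below and $\nu$ reaches $2\pi$. Continuity at such a point holds because
the crossing of $\nu=\pi$ is transverse.

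If $\nu<\pi$ forever, then $r$ increases and $\int G r^{-2}dt<\infty$, so
$r\to\infty$. By \eqref{eq:conic} the limit of $\eta$ is at least $1$, that is,
$h^+\ge0$. Given $M$, choose a time at which $r>M$. At that time nearby orbits
also have $r>M$ and $0<\nu<\pi$, and have nearby values of $(E,g,G)$. By
\eqref{eq:gauss} these values change by only $O(1/M)$ until $\nu=\pi$. This
proves continuity.
\end{proof}

Define $h^-$ and $x^-$ in the same way, going backward in time. If we write
$\overline{(g,G)}=(-g,G)$, then $h^-=h^+\circ\RRR$ and
$x^-=\overline{x^+\circ\RRR}$. The sets $W^\pm=\{h^\pm=0\}$ are the traces on
$\Sigma$ of the stable and unstable manifolds of infinity.

\begin{theorem}\label{thm:graphs}
Let $L$ be large and $e_0$ small, depending on $L$. Then $W^+$ is a graph
$E=E^+(\phi,\theta,K;e_0)$, and $h^+<0$ exactly where $E<E^+$. The function
$E^+$ and the restriction of $x^+$ to the graph are real-analytic in
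$(\phi,\theta,K,e_0)$ on a neighborhood of $\TT^2\times[L-2,L+2]\times\{0\}$.
For $e_0=0$ they have the form
\[
 E^+=E^+(\phi,K),\qquad x^+=(\theta+\psi(\phi,K),K),
\]
where $E^+$ and $\psi$ are analytic for all large $K$ and independent of $L$.
\end{theorem}

The proof is in Section~\ref{sec:complex}. By reversibility, the same holds for
$W^-$ with $E^-(\phi,\theta,K)=E^+(-\phi,-\theta,K)$. We put $\Delta=E^+-E^-$.

For $e_0=0$, the maps $(\phi,\theta,K)\mapsto(\phi,x^\pm)$ are evidently
diffeomorphisms. For small $e_0$ they are still embeddings, and their images
contain $\TT^2\times[L-1,L+1]$. Hence, for $x\in\TT\times[L-1,L+1]$, each fiber
\[
 W^\pm_x=\{P\in\Sigma: h^\pm(P)=0,\ x^\pm(P)=x\}
\]
is a circle, and it contains exactly one point with each value of $\phi$.

\subsection{Homoclinic orbits of the circular problem}

Let $e_0=0$. Then $\Delta(\phi,K)$ is odd and $2\pi$-periodic in $\phi$, so it
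vanishes at $\phi=0$ and $\phi=\pi$. These zeros are the symmetric homoclinic
orbits.

\begin{theorem}\label{thm:transverse}
For every large $K$, at least one of $0$ and $\pi$ is a simple zero of
$\Delta(\cdot,K)$.
\end{theorem}

This is proved in Section~\ref{sec:count}. Along the homoclinic orbit with
$\phi=\phi_*\in\{0,\pi\}$, the angle $g$ advances by $f(K)=2\psi(\phi_*,K)$.
Appendix~\ref{app} contains the following computation.

\begin{proposition}\label{prop:twist}
For both choices of $\phi_*$, one has $K^4f(K)\to3\pi m/2$ as $K\to\infty$. In
particular the analytic function $f$ is not constant on any interval.
\end{proposition}

\subsection{A periodic chain for the elliptic problem}

For $x,y\in\TT\times[L-1,L+1]$ we write $x\to y$ if $W^+_y$ contains an arc on
which $h^-<0$ and which tends, at one end, to a point of $W^-_x$.

\begin{proposition}\label{prop:chain}
Fix $L$ large. For all small $e_0$ there is a periodic sequence
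$x_0\to x_1\to x_2\to\cdots$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:transverse} there are $\phi_*\in\{0,\pi\}$ and
$\kappa\in(0,1/4)$ such that, for $e_0=0$, $\pa_\phi\Delta(\phi_*,K)\neq0$ when
$|K-L|\le2\kappa$. For small $e_0$, the implicit function theorem shows that the
points of $W^+\cap W^-$ with $\phi$ near $\phi_*$ and $|K-L|\le2\kappa$ form a
graph $\Gamma$ over $(\theta,K)$, which is $C^1$-close to $\phi=\phi_*$. By its
uniqueness, $\RRR\Gamma=\Gamma$.

Let $P\in\Gamma$. The derivative of $\Delta$ at $P$ along the circle
$W^+_{x^+(P)}$ is close to the above value of $\pa_\phi\Delta$, so it is not
zero. Thus $E^+<E^-$, that is $h^-<0$, on one side of $P$ in that circle.
Applying this to $P$ and to $\RRR P$, we find
\begin{equation}\label{eq:links}
 x^-(P)\to x^+(P)\qquad\text{and}\qquad \overline{x^+(P)}\to\overline{x^-(P)}.
\end{equation}

The maps $x^\pm|_\Gamma$ are $C^1$-close to
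$(\theta,K)\mapsto(\theta\pm f(K)/2,K)$. So the scattering map
$\SSS=x^+\circ(x^-|_\Gamma)^{-1}$ is defined and continuous on
$\TT\times[L-\kappa,L+\kappa]$, and it converges uniformly to
$(g,G)\mapsto(g+f(G),G)$ as $e_0\to0$.

By Proposition~\ref{prop:twist} we can fix $G_1<G_2$ in $(L-\kappa,L+\kappa)$ and
$n\ge1$ with $n|f(G_2)-f(G_1)|>\pi$. For small $e_0$, the iterate $\SSS^n$ is
defined on $\{0\}\times[G_1,G_2]$, and its angular component varies by more than
$\pi$ along this segment. Hence that component lies in $\pi\ZZ$ at some point
$x_0$ of the segment. Put $x_j=\SSS^j(x_0)$ for $j\le n$. Then $\bar x_0=x_0$ and
$\bar x_n=x_n$, and \eqref{eq:links} gives the closed chain
\[
 x_0\to x_1\to\dots\to x_n=\bar x_n\to\bar x_{n-1}\to\dots\to\bar x_0=x_0.
 \qedhere
\]
\end{proof}

\section{Shadowing the chain}\label{sec:shadow}

Let $\PP$ send a point of $\Sigma$ to its next pericenter, whenever this exists
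and belongs to $\Sigma$. As a Poincar\'e map between transverse sections, $\PP$
has an open domain and is a local diffeomorphism. The next statement plays the
role of the $C^0$ Lambda lemma of \cite{GMSS}.

\begin{lemma}\label{lem:lambda}
Suppose that $x\to y$, that an open set $D\subset\Sigma$ meets $W^+_x$, and that
$M>0$. Then there is $P\in D$ such that $\PP(P)\in W^+_y$ and such that $r$
exceeds $M$ between $P$ and $\PP(P)$.
\end{lemma}

\begin{proof}
Let $\gamma(\tau)\in W^+_y$, $\tau>0$, be an arc with $h^-<0$ which tends to a
point of $W^-_x$ as $\tau\to0$. By Lemma~\ref{lem:terminal}, the backward orbit
of $\gamma(\tau)$ passes through an apocenter and reaches a previous pericenter
$P(\tau)$, which depends continuously on $\tau$. At that apocenter
$(E,g,G)$ tends to $(0,x)$ as $\tau\to0$. By \eqref{eq:gauss}, $P(\tau)$ therefore
stays in a compact subset of $\Sigma$ for small $\tau$. Since the apocenter is
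common to both points,
\begin{equation}\label{eq:same}
 (h^+,x^+)(P(\tau))=(h^-,x^-)(\gamma(\tau))\longrightarrow(0,x).
\end{equation}
The distance of the apocenter tends to infinity and the speed is bounded, so the
time from $P(\tau)$ to $\gamma(\tau)$ tends to infinity. The increment of $\theta$
stays bounded. Hence a continuous lift of $\phi(P(\tau))$ tends to $+\infty$.

Take $Q\in D\cap W^+_x$. There are $\tau_k\to0$ with $\phi(P(\tau_k))=\phi(Q)$ in
$\TT$. By \eqref{eq:same} and continuity, every limit point of $P(\tau_k)$ lies on
$W^+_x$ and has phase $\phi(Q)$, so it is $Q$. Thus $P=P(\tau_k)$ has the required
properties for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $L$ large, then $e_0$ small, and take the sequence $(x_k)$ of
Proposition~\ref{prop:chain}. We construct open sets $D_k\subset\Sigma$ such that
$\PP^k$ is defined on $D_k$ and $\PP^k(D_k)$ meets $W^+_{x_k}$. Start with
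$D_0=\Sigma$. Given $D_k$, apply Lemma~\ref{lem:lambda} to the open set
$\PP^k(D_k)$. It gives $P\in D_k$ with $\PP^{k+1}(P)\in W^+_{x_{k+1}}$, such that
$r$ exceeds $k$ between $\PP^k(P)$ and $\PP^{k+1}(P)$. Let $D_{k+1}$ be a
neighborhood of $P$, with compact closure in $D_k$, on which $\PP^{k+1}$ is
defined and this excursion still exceeds $k$.

The intersection of the $D_k$ is not empty. The orbit of any of its points
returns to $\Sigma$, where $r<L^2$, infinitely many times. The return times tend
to infinity because $\dot\nu$ is bounded. Between the returns $k$ and $k+1$, the
distance $r$ exceeds $k$. Hence the orbit is oscillatory.
\end{proof}

\section{Parabolic orbits: proof of Theorem~\ref{thm:graphs}}\label{sec:complex}

We construct parabolic solutions for real times $t\ge0$ and complex initial
data. They depend on a parameter $\omega=(u_*,\theta_*,\sigma,K,e_0)$. Here
$u_*$, $\theta_*$, $K$ are the values of $u$, $\theta$, $G-E+U$ at $t=0$, and
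$\sigma$ is the initial phase of the primaries: $U$ is evaluated at time
$\sigma+t$.

For large real $K$, define $\la_K\in(0,K)$ by $(K-\la_K)^2(2K+\la_K)=6$. We call
$\omega$ a \emph{base parameter} if $K$ is real and large, $\theta_*$ and $\sigma$
are real, $e_0=0$, and
\[
 u_*=i\la,\qquad -\la_K\le\la\le\la_K .
\]
Thus the initial position is almost real and the radial velocity is almost
imaginary. The symbol $o(1)$ refers to $K\to\infty$.

\subsection{The Kepler parabola}

Let $X_0=(u_0,\theta_0,K,0)$ be the solution for $U=0$, that is,
\[
 r_0=\tfrac12(u_0^2+K^2),\quad \dot u_0=1/r_0,\quad \dot\theta_0=K/r_0^2,\quad
 (u_0,\theta_0)(0)=(u_*,\theta_*).
\]
Put $A=u_0+iK$ and $B=u_0-iK$, so that $r_0=AB/2$. Integrating, we obtain
\begin{gather}
 u_0^3+3K^2u_0=6t+u_*^3+3K^2u_*,\label{eq:barker}\\
 r_0e^{i\theta_0}=r_0(0)e^{i\theta_*}\frac{B^2}{B(0)^2},\qquad
 r_0e^{-i\theta_0}=r_0(0)e^{-i\theta_*}\frac{A^2}{A(0)^2}.\label{eq:zw}
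\end{gather}
We use the weights
\[
 a=\max(|A|,|B|),\qquad b=\min(|A|,|B|),\qquad \rho=|r_0|=ab/2 .
\]
For a base parameter let $d=(K-|\la|)^2(2K+|\la|)/6\in[1,K^3/3]$ and $s=t+d$.

\begin{lemma}\label{lem:parabola}
For base parameters, $X_0$ is defined for all $t\ge0$ and
\begin{gather}
 a\asymp K,\ \ b\asymp(s/K)^{1/2}\quad\text{if }s\le K^3,\qquad
 a\asymp b\asymp s^{1/3}\quad\text{if }s\ge K^3,\label{eq:ab}\\
 \rho b\asymp s,\qquad |r_0e^{\pm i\theta_0}|\gtrsim K^{-3/2}a^2.\label{eq:low}
\end{gather}
Each base parameter has a complex neighborhood on which the same bounds hold,
with $K$ and $d$ read at the base parameter.
\end{lemma}

\begin{proof}
By conjugation we may assume $\la\ge0$. Then \eqref{eq:barker} factors as
\begin{equation}\label{eq:factor}
 (u_0-iK)^2(u_0+2iK)=6(t-id).
\end{equation}
If $\la=0$, then $u_0$ is real. If $\la>0$, the right side of \eqref{eq:barker} is
never real, so $\Im u_0>0$. Hence $u_0$ avoids $\pm iK$ and exists for all $t$.
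Moreover $a=|A|\asymp|u_0+2iK|\asymp K+|u_0|$, which is comparable to
$K+s^{1/3}$ by \eqref{eq:barker}. Now \eqref{eq:factor} gives $ab^2\asymp s$, and
with it \eqref{eq:ab} and $\rho b\asymp s$. It follows that
$\rho(0)\gtrsim K^{1/2}$ and $b/b(0)\gtrsim a/a(0)\asymp a/K$. So \eqref{eq:zw}
gives the last bound.

Finally, as $\omega'\to\omega$,
\begin{equation}\label{eq:unif}
 \frac{A(t;\omega')}{A(t;\omega)}\to1,\qquad
 \frac{B(t;\omega')}{B(t;\omega)}\to1\qquad\text{uniformly in }t\ge0 .
\end{equation}
This holds by continuity on bounded intervals, and by \eqref{eq:barker} for large
$t$. Together with \eqref{eq:zw} it proves the last claim.
\end{proof}

Integrating separately over $s\le K^3$ and $s\ge K^3$, we deduce from
\eqref{eq:ab} that
\begin{equation}\label{eq:ints}
 \int_t^\infty\frac{dt'}{\rho s}\lesssim\frac1\rho,\qquad
 \int_0^t\frac{K^3\,dt'}{a^4\rho}\lesssim\frac{\min(b,K)}{K},\qquad
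 \int_0^\infty\frac{K\,dt'}{\rho^2}\lesssim\log K .
\end{equation}

\subsection{A fixed point argument}

For continuous $X=(u,\theta,G,E):[0,\infty)\to\CC^4$, set
\[
 \|X-X_0\|=\sup_{t\ge0}\max\Big\{K^{1/4}\frac{|u-u_0|}{b},\ |\theta-\theta_0|,\
 K^{1/2}\frac{|G-K|}{\min(b,K)},\ K^{1/2}\rho|E|\Big\}.
\]
If $K$ is complex, the weights are formed with $|K|$. We take for $r$ the root
of \eqref{eq:r} close to $r_0$, namely $r=2N/(1+\sqrt{1+4NE})$ with
$N=(u^2+G^2)/2$.

\begin{proposition}\label{prop:fixed}
For $\omega$ in a complex neighborhood of the set of base parameters,
\eqref{eq:ode} has exactly one solution $X$ with parameter $\omega$ and
$\|X-X_0\|<1$. It satisfies
\begin{equation}\label{eq:est}
 \|X-X_0\|=o(1),\qquad r/r_0=1+o(1),\qquad \eps\lesssim\frac1K,\qquad
 |\dot E|\lesssim\frac1{K\rho s},
\end{equation}
uniformly in $t$ and $\omega$. The values $X(t)$ and the limits $\theta(\infty)$,
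$G(\infty)$ are holomorphic in $\omega$, and real for real $\omega$.
\end{proposition}

\begin{proof}
Let $\|X-X_0\|<1$ and $\delta u=u-u_0$. Since $|u_0|,|K|,b\le a$ and $ab=2\rho$,
we have $u_0\delta u/r_0=O(K^{-1/4})$, and \eqref{eq:r} gives
\begin{equation}\label{eq:ratio}
 \frac{r_0}{r}=1-\frac{u_0\,\delta u}{r_0}+O(K^{-1/2}).
\end{equation}
By \eqref{eq:low}, $|z|$ and $|w|$ are large and $\eps\lesssim K^3/a^4\lesssim1/K$.
Define $\FF(X)=(\wt u,\wt\theta,\wt G,\wt E)$ by
\begin{align*}
 \wt u&=u_0+\frac1{r_0}\int_0^t\Big[r_0\Big(2E+\frac1r+rU_r\Big)-1
        +\frac{u_0\,\delta u}{r_0}\Big]dt',
 &\wt\theta&=\theta_*+\int_0^t\frac{G}{r^2}\,dt',\\
 \wt G&=K+\wt E(0)-U|_{t=0}+\int_0^tU_\theta\,dt',
 &\wt E&=-\int_t^\infty\frac{u\,rU_r+G\,U_\theta}{r^2}\,dt'.
\end{align*}
Since $\frac{d}{dt}(r_0\,\delta u)=r_0\dot u-1+u_0\delta u/r_0$, the fixed points
of $\FF$ in the unit ball are exactly the solutions we seek.

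The integrand in $\wt u$ is $O(K^{-1/2})$ by \eqref{eq:ratio}, and
$t/\rho\lesssim b$. The integrand in $\wt\theta$ differs from $K/r_0^2$ by
$O(K^{-1/4})K/\rho^2$. The integrand in $\wt G$ is $O(K^3/(a^4\rho))$, and the
one in $\wt E$ is $O(a\eps/\rho^3)=O(1/(K\rho s))$. Using \eqref{eq:ints} and
$1/\rho(0)\lesssim K^{-1/2}\lesssim b$, we get
\begin{align*}
 |\wt u-u_0|&\lesssim K^{-1/2}b, & |\wt\theta-\theta_0|&\lesssim K^{-1/4}\log K,\\
 |\wt G-K|&\lesssim K^{-1}\min(b,K), & \rho|\wt E|&\lesssim K^{-1}.
\end{align*}
So $\FF$ maps the open unit ball into a ball of radius $O(K^{-1/4}\log K)<1/4$.
It is holomorphic along complex lines. By Cauchy's estimate it has Lipschitz
constant at most $1/2$ on the closed ball of radius $1/2$. It therefore has a
unique fixed point, and this satisfies \eqref{eq:est}.

All the integrals converge at infinity locally uniformly in $\omega$. Hence the
iterates $\FF^k(X_0)(t)$ are holomorphic in $\omega$, and real for real $\omega$.
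The same follows for their limit $X(t)$, and then for $\theta(\infty)$ and
$G(\infty)$.
\end{proof}

\subsection{The real manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Fix $(\phi,\theta_*,K)$ and let $\omega=(0,\theta_*,\theta_*-\phi,K,e_0)$. By
compactness, Proposition~\ref{prop:fixed} applies to all these parameters when
$e_0$ is small. Let $E^+$ be the value $E(0)$ that it provides.

Since $h^+=E+O(L^{-6})$, the continuous function $E\mapsto h^+$ on
$(-L^{-4},L^{-4})$ is negative near the left end and positive near the right end.
So it has a zero. We claim that any zero equals $E^+$.

Along the orbit of such a zero, $r$ increases and $E\to0$. Thus \eqref{eq:gauss}
gives $|E|\lesssim L^{-2}r^{-2}$ and $G=K+O(L^{-3})$. In particular
$rE=O(L^{-4})$. By \eqref{eq:ode} and \eqref{eq:r},
\[
 \frac{d}{dt}(u^3+3K^2u)=6+O(L^{-4}).
\]
Comparison with \eqref{eq:barker} gives $u=u_0(1+O(L^{-4}))$. Hence $r/r_0$ and
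$\dot\theta/\dot\theta_0$ are $1+O(L^{-4})$, and $\theta-\theta_0=O(L^{-4})$. As
$b\ge\max(|u_0|,K)$ here, we conclude that $\|X-X_0\|<1$. The uniqueness in
Proposition~\ref{prop:fixed} proves the claim.

Therefore $W^+$ is the graph of $E^+$, and $h^+<0$ exactly below it. On $W^+$ we
have $\nu\to\pi$ by \eqref{eq:conic}, so $x^+=(\theta(\infty)-\pi,G(\infty))$ is
analytic. If $e_0=0$, the equations are invariant under a common shift of
$\theta_*$ and $\sigma$, and $G(\infty)=K$. This gives the stated form of $E^+$
and $x^+$, with $\psi=\theta(\infty)-\theta_*-\pi$.
\end{proof}

\section{Counting homoclinic orbits: proof of
Theorem~\ref{thm:transverse}}\label{sec:count}

In this section $e_0=0$, $\sigma=0$, and $K$ is real and large. Let $G^+(u,\phi)$
and $E^+(u,\phi)$ be the initial values of $G$ and $E$ given by
Proposition~\ref{prop:fixed} for $(u_*,\theta_*)=(u,\phi)$. Put
\[
 (G^-,E^-)(u,\phi)=(G^+,E^+)(-u,-\phi),\qquad \Delta=E^+-E^- .
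\]
These functions are holomorphic near the cylinder
\[
 \CCC=\{(i\la,\phi):\ \phi\in\TT,\ |\la|\le\la_K\},
\]
and $\Delta(0,\cdot)$ is the function in Theorem~\ref{thm:transverse}. On $\CCC$
the number $r_0(0)=(K^2-\la^2)/2$ is real and positive. It is smallest on the
boundary, where the definition of $\la_K$ gives
\begin{equation}\label{eq:rmin}
 r_0(0)^2=\frac{3(K+\la_K)^2}{2(2K+\la_K)}=2K(1+o(1)).
\end{equation}

\subsection{The splitting on the boundary of the cylinder}

\begin{lemma}\label{lem:boundary}
As $K\to\infty$, uniformly in $\phi\in\TT$,
\[
 K^{3/2}\Delta(\pm i\la_K,\phi)\longrightarrow
 \pm2i\sqrt\pi\,m\,e^{-2}\,e^{\mp2i\phi}.
\]
\end{lemma}

\begin{proof}
Since $\Delta(-u,-\phi)=-\Delta(u,\phi)$, it suffices to take the upper sign. For
$t>0$ consider the solution with data $(i\la_K,\phi)$. For $t<0$ consider the
image under $\RRR$ of the solution with data $(-i\la_K,-\phi)$. Both are close to
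the parabola through $(i\la_K,\phi)$, which satisfies \eqref{eq:factor} with $d=1$
for all real $t$. As $E\to0$ at both ends,
\[
 \Delta(i\la_K,\phi)=-\int_{-\infty}^\infty\dot E\,dt .
\]
By \eqref{eq:est} and \eqref{eq:ab}, $K^{3/2}|\dot E|\lesssim(1+|t|)^{-3/2}$. So we
may pass to the limit under the integral.

Fix $t$ and let $K\to\infty$. By \eqref{eq:factor}, $u_0/K\to i$, $A/A(0)\to1$ and
$B^2/B(0)^2\to1+it$. Then \eqref{eq:zw}, \eqref{eq:rmin} and \eqref{eq:est} give
\[
 \frac uK\to i,\qquad \frac GK\to1,\qquad
 \frac{r}{\sqrt{2K}}\to(1+it)^{1/2},\qquad e^{2i\theta}\to e^{2i\phi}(1+it).
\]
Inserting these limits and \eqref{eq:quad} in \eqref{eq:ode}, we obtain, uniformly
in $\phi$,
\[
 -(2K)^{3/2}\dot E\longrightarrow im\left[
 \frac{15}{16}\frac{e^{2i(t-\phi)}}{(1+it)^{7/2}}
 +\frac38\frac1{(1+it)^{5/2}}
 +\frac3{16}\frac{e^{-2i(t-\phi)}}{(1+it)^{3/2}}\right].
\]
The last two terms have integral zero, as one sees by closing the contour in the
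lower half plane. For the first term, Fourier inversion in the identity
$\Gamma(\frac72)(1+it)^{-7/2}=\int_0^\infty k^{5/2}e^{-k}e^{-ikt}dk$ gives
\[
 \int_{-\infty}^\infty\frac{e^{2it}\,dt}{(1+it)^{7/2}}
 =\frac{2\pi\,2^{5/2}e^{-2}}{\Gamma(7/2)}
 =\frac{16}{15}\sqrt\pi\,2^{5/2}e^{-2}. \qedhere
\]
\end{proof}

\subsection{The index of a zero}

The restriction of $\Delta$ to $\CCC$ is not holomorphic. However, the zeros of
$\Delta$ come in complex orbits, which all cross $\CCC$ with the same
orientation. We orient $\CCC$ by the coordinates $(\phi,\la)$.

\begin{lemma}\label{lem:index}
Every zero $(i\la_0,\phi_0)$ of $\Delta|_{\CCC}$ is isolated. Its index equals the
order of vanishing of $\Delta(i\la_0,\cdot)$ at $\phi_0$. In particular, the index
is positive.
\end{lemma}

\begin{proof}
With $\phi=\theta-t$, the system \eqref{eq:ode} is an autonomous holomorphic vector
field $Z$ in the variables $(u,\phi,G,E)$. Let $M^\pm$ be the graph of
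$(G^\pm,E^\pm)$, a complex surface.

The field $Z$ is tangent to $M^+$. Indeed, take a solution from
Proposition~\ref{prop:fixed}, advance it by a small time $t_1>0$, and subtract
$t_1$ from $\theta$. The result is a solution with the same $K$ and a nearby
parameter. By \eqref{eq:est} and \eqref{eq:unif} it lies in the unit ball for that
parameter, so by uniqueness it starts on $M^+$. By reversibility, $Z$ is also
tangent to $M^-$.

Where $\Delta=0$, the two surfaces meet. Indeed, $G^+$ and $G^-$ then solve the
same equation $G-E+U=K$ in the disk $|G-K|<K^{-1/2}\min(b(0),K)$. The left side
is injective there, because its derivative in $G$ is
\[
 1+\frac{G\,U_r}{1+2rE}=1+O\big(K\eps/\rho^2\big)=1+O(1/K).
\]
The local complex orbit of $Z$ through a common point stays in both surfaces.
Hence the set $\{\Delta=0\}$ is invariant under the complex flow of the projection
$Y=(Y_1,Y_2)$ of $Z|_{M^+}$ to the $(u,\phi)$ plane.

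On $\CCC$, by \eqref{eq:est} and \eqref{eq:rmin},
\[
 Y_1=\frac{1+o(1)}{r_0(0)},\qquad Y_2=\frac{K}{r_0(0)^2}-1+o(1),\qquad
 0<\frac{K}{r_0(0)^2}\le\frac12+o(1).
\]
Therefore $Y_1\ne0$ and $\Re(Y_2/Y_1)<0$.

By Lemma~\ref{lem:boundary}, the zero $(i\la_0,\phi_0)$ is interior to $\CCC$, and
$\Delta$ does not vanish identically near it. Let $\xi$ be the local holomorphic
first integral of $Y$ with $\xi(i\la_0,\phi)=\phi-\phi_0$. In the coordinates
$(u,\xi)$, the zero set of $\Delta$ is a union of lines $\xi=\mathrm{const}$, so
locally it is $\{\xi=0\}$. By Rouch\'e's theorem, $\Delta$ is $\xi^k$ times a
nonvanishing holomorphic function, where $k\ge1$ is the order of
$\Delta(i\la_0,\cdot)$ at $\phi_0$. At the zero we have $\pa_\phi\xi=1$ and
$\pa_\la\xi=-iY_2/Y_1$, and the latter has positive imaginary part. So
$\xi|_{\CCC}$ is a local diffeomorphism to $\CC$ which preserves orientation. The
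zero is thus isolated and has index $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transverse}]
By Lemma~\ref{lem:boundary}, as $\phi$ increases by $2\pi$ the function $\Delta$
winds $2$ times around the origin along $\la=-\la_K$, and $-2$ times along
$\la=\la_K$. Hence the indices of its zeros on $\CCC$ add up to $4$. By
Lemma~\ref{lem:index} they are all positive, so the orders of $\Delta(0,\cdot)$ at
$0$ and at $\pi$ add up to at most $4$. Both orders are odd, because
$\Delta(0,\cdot)$ is odd and $2\pi$-periodic. Therefore one of them equals $1$.
\end{proof}

\appendix

\section{The advance of the pericenter: proof of
Proposition~\ref{prop:twist}}\label{app}

Let $e_0=0$, and consider the symmetric homoclinic orbit with pericenter at
$t=0$, $\theta=\phi_*$. By \eqref{eq:gauss} with $L=K$ we have $f=O(K^{-4})$. By
symmetry, $\AAA(\pm\infty)=e^{i(\phi_*\pm f/2)}$. Hence
\begin{equation}\label{eq:sin}
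 2ie^{i\phi_*}\sin(f/2)=\int_{-\infty}^\infty\dot\AAA\,dt .
\end{equation}

Put $t=K^3\tau$. Let $(\hat r,\hat\nu)(\tau)$ be the Kepler parabola of angular
momentum $1$ with $\hat\nu(0)=0$, so that $1/\hat r=1+\cos\hat\nu$ and
$d\tau=\hat r^2d\hat\nu$. By \eqref{eq:est}, for fixed $\tau$ the quantities
$r/K^2$, $K\dot r$, $G/K$ and $\theta-\phi_*$ converge to $\hat r$, $d\hat r/d\tau$,
$1$ and $\hat\nu$. By \eqref{eq:Adot}, $K^7|\dot\AAA|\lesssim\hat r^{-3}$, which is
integrable in $\tau$. Inserting \eqref{eq:quad} in \eqref{eq:Adot}, we find
\[
 K^7\dot\AAA=\frac{3im}{4}\frac{e^{i(\phi_*+\hat\nu)}}{\hat r^4}
 +F_+(\tau)e^{2iK^3\tau}+F_-(\tau)e^{-2iK^3\tau}+o(1)
 \quad\text{in }L^1(d\tau),
\]
where $F_\pm$ are integrable and independent of $K$. By the Riemann--Lebesgue
lemma, the integrals of the two oscillating terms tend to zero. Thus
\[
 K^4\int_{-\infty}^\infty\dot\AAA\,dt\longrightarrow
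 \frac{3im}{4}e^{i\phi_*}\int_{-\pi}^{\pi}e^{i\hat\nu}(1+\cos\hat\nu)^2d\hat\nu
 =\frac{3\pi m}{2}\,ie^{i\phi_*}.
\]
With \eqref{eq:sin}, this gives $K^4f(K)\to3\pi m/2$. \qed

\medskip
Up to sign, this is the leading term of the scattering map given in
\cite{GMSS}. We have used only that it is not zero.

\end{document}
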